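\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Sq}{\mathrm{Sq}}

\title{A dimension-free Positivstellensatz for trace-positive quartic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that Blekherman's theorem on the scarcity of sums of squares has no analogue for quartic polynomials with non-negative trace on all tracial von Neumann algebras. In $d$ variables, the volume radius of the normalized trace-positive quartics is at most $4+o(1)$ times that of the sums of squares modulo commutators, whereas the commutative ratio grows like $\sqrt d$. We also prove a Positivstellensatz whose constant does not depend on $d$. Both results come from solving the quartic tracial moment problem in a dimension-free neighbourhood of the semicircular law.
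\end{abstract}

\maketitle

\section{Introduction}

In 1888, Hilbert proved that a non-negative real polynomial need not be a sum of squares. More than a century later, Blekherman \cite{B06} showed that this failure is overwhelming when there are many variables. If quartic forms in $d$ variables are normalized to have Gaussian mean one, then the volume radius of the non-negative forms is at least $c\sqrt d$ times that of the sums of squares, and the gap is wider in higher degrees. A similar gap separates positive maps from completely positive maps \cite{KMSZ19}.

For non-commuting variables there are two natural notions of positivity. Helton \cite{H02} proved that a polynomial whose values are positive operators is always a sum of squares. If one only asks for the values to have non-negative trace, the obvious certificate is a sum of squares plus commutators. Such certificates were related to Connes' embedding problem by Klep and Schweighofer \cite{KS08}, and they do not always exist. For quartics evaluated on matrices, see Burgdorf and Klep \cite{BK10} and Quarez \cite{Q15}. Klep, Scheiderer, and Vol\v{c}i\v{c} \cite{KSV23} characterized trace-positivity on all tracial von Neumann algebras by allowing denominators, in the spirit of Hilbert's 17th problem. These results leave open Blekherman's quantitative question: are there significantly more trace-positive polynomials than sums of squares modulo commutators? To our knowledge, it has not been answered in any degree greater than two.

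The dual question is the truncated tracial moment problem, which asks when finitely many prescribed numbers are the moments of self-adjoint operators with respect to a trace. Flat extensions give a sufficient condition \cite{BK12}. Free probability gives others. In one variable, Bercovici and Voiculescu \cite{BV95} showed that small perturbations of the free cumulants of the semicircle law still belong to a probability measure. In several variables, perturbations of a semicircular system arise from matrix models \cite{GM06}, under smallness conditions which become more restrictive as $d$ grows. The deformed Fock spaces of Bo\.{z}ejko and Speicher \cite{BS94} need only a bound in operator norm, but the deformation must satisfy the braid relation, which a general perturbation does not.

In this paper, we answer the quantitative question in degree four, and the answer is negative. We prove that a tracial functional on quartic polynomials is given by bounded operators whenever its values on squares differ from the semicircular ones by a relative error of at most $1/40$ (Theorem \ref{moment}). It follows that every trace-positive quartic $f$ becomes a sum of squares modulo commutators after adding a sum of squares whose semicircular mean is $40$ times that of $f$ (Theorem \ref{PSS}). We then show that the ratio of the two volume radii is at most
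\[
4+O\left(\frac{\log d}{d}\right)
\]
(Theorem \ref{volume}), and that sums of squares give the right order for the tracial maximum of a random quartic form (Theorem \ref{random}). As in \cite{KSV23}, positivity is tested on all tracial von Neumann algebras. We do not settle the question for higher degrees, or for positivity tested on matrices only.

The main tool is a Fock space built from the prescribed cumulants, on which left and right operators commute. On the full Fock space, this method was used by Gu, Huang, and Mingo \cite{GHM16} to realize conditionally positive cumulants. We work on the deformed spaces of \cite{BS94}, and dispose of the braid relation by giving each variable two colours and letting only different colours cross. That two colours impose no consistency condition on three letters is familiar from rank two graphs \cite{KP00} and from unitary commutation relations \cite{PS11}.

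The remaining material is divided into four sections. Section 2 fixes the notation and recalls the results we quote from \cite{NS06, BS94}. Section 3 treats the moment problem and Section 4 the Positivstellensatz. Volumes and random quartics are the subject of Section 5.

\section{Preliminaries}

\subsection{Trace-positive polynomials}

Let $\mathcal P_k$ be the space of complex polynomials of degree at most $k$ in self-adjoint non-commuting variables $x_1,\dots,x_d$. A homogeneous polynomial is called a \textit{form}. We write $f\sim g$ if $f-g$ is a sum of commutators. By a \textit{sum of squares} we mean a finite sum $\sum_j p_j^*p_j$ with $p_j\in\mathcal P_2$. By a \textit{tuple} we mean a family $X=(X_1,\dots,X_d)$ of self-adjoint elements of a von Neumann algebra with a faithful normal tracial state $\tau$.

\begin{defn}
A self-adjoint polynomial $f$ is \textit{trace-positive} if $\tau(f(X))\geq0$ for every tuple $X$. A \textit{tracial functional} is a linear map $L:\mathcal P_4\to\mathbb C$ such that $L(f^*)=\overline{L(f)}$, and $L(f)=0$ whenever $f\sim0$. It is \textit{representable} if there is a tuple $X$ with $L(f)=\tau(f(X))$ for all $f\in\mathcal P_4$.
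\end{defn}

Let $\mathcal V_d$ be the real vector space of self-adjoint elements of $\mathcal P_4$ modulo $\sim$. Its dual is the space of tracial functionals. Its dimension is the number of cyclic words of length at most four, which is $d^4/4+O(d^3)$.

We denote by $\gamma$ the tracial functional of $d$ free standard semicircular elements. All inner products are linear in the second variable. We equip $\mathcal P_2$ with the inner product $\gamma(p^*q)$, for which the polynomials
\begin{equation}\label{basis}
1,\qquad x_i,\qquad w_{ij}=x_ix_j-\delta_{ij}
\end{equation}
form an orthonormal basis.

\begin{notn}
Let $\Pos_d$ and $\Sq_d$ be the sets of classes in $\mathcal V_d$ of trace-positive polynomials and of sums of squares, respectively, on which $\gamma$ takes the value $1$. The sets $\Pos_d^h$ and $\Sq_d^h$ are defined in the same way from quartic forms and from sums of squares of quadratic forms.
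\end{notn}

The set $\Sq_d$ is a linear image of the set of density matrices on $\mathcal P_2$, so it is compact and convex. By polarization it spans $\mathcal V_d$, and hence it has non-empty interior in the hyperplane $\{\gamma=1\}$. The same holds for $\Sq_d^h$ within the quartic forms. Clearly $\Sq_d\subset\Pos_d$ and $\Sq_d^h\subset\Pos_d^h$.

\subsection{Cyclic tensors and free cumulants}

\begin{defn}
A complex tensor $K$ of order $n$ is \textit{cyclic} if
\[
K(i_1,\dots,i_n)=K(i_2,\dots,i_n,i_1)=\overline{K(i_n,\dots,i_1)}
\]
for all choices of the indices.
\end{defn}

We write $|K|$ for the Euclidean norm of a tensor. A \textit{flattening} of $K$ is a matrix obtained by using some of its indices for the rows and the others for the columns. If $K$ has order three, $\|K\|$ denotes the largest operator norm of the three flattenings which separate one index from the other two. If $K(i,j,k,l)$ has order four, $\|K\|$ denotes the larger of the operator norms of the flattenings $ij|kl$ and $jk|li$. These norms are invariant under rotating and reversing the indices, and for a cyclic tensor it suffices to consider one flattening. In particular, if $K$ is cyclic of order four, then the matrix
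\[
\widehat K_{(i,j),(k,l)}=K(j,i,k,l)
\]
is Hermitian and has norm $\|K\|$.

Let $L$ be a tracial functional with $L(1)=1$. Its free cumulants $\kappa_1,\dots,\kappa_4$ are the tensors determined by
\[
L(x_{i_1}\cdots x_{i_n})=\sum_{\pi\in\mathrm{NC}(n)}\prod_{V\in\pi}\kappa_{|V|}\big((i_1,\dots,i_n)|V\big),\qquad n\leq4,
\]
where $\mathrm{NC}(n)$ is the set of non-crossing partitions. They are cyclic, and they determine $L$. In particular, $\kappa_1$ is real and $\kappa_2$ is a real symmetric matrix. We write $\kappa_n^X$ for the cumulants of a tuple $X$.

We use the following facts from \cite{NS06}. Free products of traces are traces. Cumulants are multilinear, and they add when free tuples are added. Finally, a cumulant whose entries are products of standard semicircular elements is the sum of the Wick contractions over those non-crossing pairings of the letters which connect all the entries \cite[Theorem 11.12]{NS06}.

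\subsection{Deformed Fock spaces}

Let $\mathcal H$ be a finite-dimensional Hilbert space and let $T$ be an operator on $\mathcal H\otimes\mathcal H$. Write $T_k$ for $T$ acting on the factors $k$ and $k+1$ of $\mathcal H^{\otimes n}$. For $\xi\in\mathcal H$, let $\langle\xi|_k$ be the contraction of the $k$-th factor against $\xi$. The next result is due to Bo\.{z}ejko and Speicher \cite[Sections 2, 3]{BS94}; see also \cite[Section 2]{CL23}.

\begin{thm}\label{BS}
Suppose that $T=T^*$, $\|T\|<1$, and $T_1T_2T_1=T_2T_1T_2$. For $\sigma\in S_n$, let $T(\sigma)$ be the product of the $T_k$ along a reduced word for $\sigma$. Then $P_n=\sum_{\sigma\in S_n}T(\sigma)$ is positive definite. Let $\mathcal F_T$ be the completion of $\mathbb C\Omega\oplus\bigoplus_{n\geq1}\mathcal H^{\otimes n}$ for the inner products $\langle\cdot,P_n\cdot\rangle$. The creation operators
\[
\ell(\xi)\eta=\xi\otimes\eta\qquad\text{and}\qquad r(\xi)\eta=\eta\otimes\xi
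\]
have norm at most $\|\xi\|(1-\|T\|)^{-1/2}$ on $\mathcal F_T$. Their adjoints annihilate $\Omega$ and are given on $\mathcal H^{\otimes n}$ by
\begin{align*}
\ell(\xi)^*&=\langle\xi|_1(1+T_1+T_1T_2+\cdots+T_1\cdots T_{n-1}),\\
r(\xi)^*&=\langle\xi|_n(1+T_{n-1}+T_{n-1}T_{n-2}+\cdots+T_{n-1}\cdots T_1).
\end{align*}
\end{thm}

The assertions about $r(\xi)$ follow from those about $\ell(\xi)$ by reversing the order of the tensor factors.

\section{The quartic tracial moment problem}

In this section, we prescribe first the fourth cumulants and then the third, and combine the two constructions by free convolution.

\subsection{Commuting left and right operators}

The following traciality criterion is known \cite{BS94, CL23}. We include the computation in order to fix the order of the indices.

\begin{lem}\label{commute}
Let $(e_p)$ be an orthonormal basis of $\mathcal H$, let $t$ be a cyclic tensor of order four, and define $T$ by
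\[
\langle e_q\otimes e_p,T(e_u\otimes e_v)\rangle=t(p,q,u,v).
\]
Suppose that $\|T\|<1$ and $T_1T_2T_1=T_2T_1T_2$. Then the vacuum state is a faithful trace on the von Neumann algebra generated by the operators $G_p=\ell(e_p)+\ell(e_p)^*$, and their first four cumulants are $0$, $I$, $0$, and $t$.
\end{lem}

\begin{proof}
Since $T=\widehat t$ is self-adjoint, Theorem \ref{BS} applies. Put $\ell_p=\ell(e_p)$, $r_q=r(e_q)$, and $D_q=r_q+r_q^*$. Left and right creation operators commute, and so do their adjoints. Hence
\[
[G_p,D_q]=[\ell_p^*,r_q]-[r_q^*,\ell_p].
\]
Both commutators on the right send $\Omega$ to $\delta_{pq}\Omega$. For $\eta\in\mathcal H^{\otimes n}$ with $n\geq1$, all but one of the terms in the formulas for the adjoints cancel, leaving
\begin{align*}
[\ell_p^*,r_q]\eta&=\langle e_p|_1T_1\cdots T_n(\eta\otimes e_q),\\
[r_q^*,\ell_p]\eta&=\langle e_q|_{n+1}T_n\cdots T_1(e_p\otimes\eta).
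\end{align*}
Take $\eta=e_{u_1}\otimes\cdots\otimes e_{u_n}$. The coefficients of $e_{v_1}\otimes\cdots\otimes e_{v_n}$ in these two vectors are
\[
\sum_{z}\prod_{k=1}^nt(v_k,z_{k-1},u_k,z_k)\qquad\text{and}\qquad\sum_{z}\prod_{k=1}^nt(z_k,v_k,z_{k-1},u_k),
\]
where $z_0=p$, $z_n=q$, and the sums run over $z_1,\dots,z_{n-1}$. They are equal because $t$ is cyclic. Thus $[G_p,D_q]=0$.

Since $G_p\Omega=D_p\Omega$, every $A$ in the algebra generated by the $G_p$ satisfies
\[
\langle\Omega,AG_p\Omega\rangle=\langle\Omega,AD_p\Omega\rangle=\langle D_p\Omega,A\Omega\rangle=\langle\Omega,G_pA\Omega\rangle,
\]
so the vacuum state is a trace. By induction on the tensor degree, $\Omega$ is cyclic for the $D_q$, so the trace is faithful. Odd moments vanish, the covariance is $I$, and $G_uG_v\Omega=\delta_{uv}\Omega+e_u\otimes e_v$. As $P_2=1+T$, we obtain
\[
\langle\Omega,G_pG_qG_uG_v\Omega\rangle=\delta_{pq}\delta_{uv}+\delta_{pv}\delta_{qu}+t(p,q,u,v),
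\]
which identifies the fourth cumulant.
\end{proof}

At the cost of a factor of two, the braid relation can be dropped from the hypotheses.

\begin{prop}\label{fourth}
Let $K$ be any cyclic tensor of order four with $\|K\|<1/2$. Then there is a tuple $X$ whose first four cumulants are $0$, $I$, $0$, and $K$, and which satisfies $\|X_i\|\leq2(1-2\|K\|)^{-1/2}$ for all $i$.
\end{prop}

\begin{proof}
Let $\mathcal H$ have the orthonormal basis $e_{(i,\alpha)}$, where $1\leq i\leq d$ and $\alpha\in\{0,1\}$. We call $\alpha$ the colour. Define
\[
t\big((i,\alpha_1),(j,\alpha_2),(k,\alpha_3),(l,\alpha_4)\big)=
\begin{cases}
2K(i,j,k,l),&\text{if }\alpha_1=\alpha_3\neq\alpha_2=\alpha_4,\\
0,&\text{otherwise.}
\end{cases}
\]
This tensor is cyclic, since rotation and reversal preserve the alternation of colours. The associated operator $T$ annihilates a tensor whose two factors have the same colour. It maps each of the colour patterns $(0,1)$ and $(1,0)$ to the other by the matrix $2\widehat K$. Thus $\|T\|=2\|K\|<1$.

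Consider a basis vector of $\mathcal H^{\otimes3}$. In each of the products $T_1T_2T_1$ and $T_2T_1T_2$, every pair among its three colours is exchanged once. Two of these colours are equal, so
\[
T_1T_2T_1=0=T_2T_1T_2.
\]
Therefore Lemma \ref{commute} applies. Put $X_i=(G_{(i,0)}+G_{(i,1)})/\sqrt2$. There are two alternating colourings of four indices, so $\kappa_4^X=\frac14\cdot2\cdot2K=K$. The lower cumulants are as required. The norm bound follows from Theorem \ref{BS}, because $X_i=\ell(\xi)+\ell(\xi)^*$ for a unit vector $\xi$.
\end{proof}

\begin{rmk}
The radius $1/2$ is optimal up to a factor of two. Indeed, if a tuple has cumulants $0$, $I$, $0$, and $K$, then the Gram matrix of the elements $w_{ij}(X)$ is $1+\widehat K$. Hence $K$ and $-K$ can both occur only if $\|K\|\leq1$.
\end{rmk}

\subsection{Tuples with prescribed third cumulants}

\begin{prop}\label{third}
Let $K$ be a cyclic tensor of order three and put $a=\|K\|$. Then there is a tuple $Y$ such that
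\[
\kappa_1^Y=0,\qquad\kappa_2^Y\leq(1+2a^2)I,\qquad\kappa_3^Y=3K,\qquad\|\kappa_4^Y\|\leq8a^2+2a^4.
\]
\end{prop}

\begin{proof}
Let $K_i$ be the Hermitian matrix with entries $(K_i)_{pq}=K(p,i,q)$. Take free standard semicircular elements $S_1,\dots,S_d,S_1',\dots,S_d'$, and put
\[
Q_i=\sum_{p,q}(K_i)_{pq}S_pS_q,\qquad Q_i'=\sum_{p,q}(K_i)_{pq}S_p'S_q',\qquad Y_i=S_i+Q_i-Q_i'.
\]
We expand the cumulants of $Y$ over connected non-crossing pairings. Each entry has one or two letters, so a connected pairing arranges the entries in a cycle or in a path. Thus the number of linear entries is zero or two.

If there is no linear entry, the only such pairing joins the last letter of each entry to the first letter of the cyclically following one. The total contribution of $Q$ and $-Q'$ to the cumulant of order $n$ is then $(1+(-1)^n)\Tr(K_{i_1}\cdots K_{i_n})$.

Suppose that there are two linear entries. For $n=2$ they contribute $\delta_{ij}$. For $n=3$, each of the three positions of the quadratic entry contributes $K(i,j,k)$, by cyclicity. For $n=4$, each linear entry must be joined to the nearest letter of a cyclically adjacent quadratic entry, and the two remaining letters join the two quadratic entries. There are two ways to split the entries into adjacent pairs, and four ways to choose the linear entry in each pair. Setting
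\[
B(i,j,k,l)=\sum_pK(i,j,p)K(p,k,l),
\]
we conclude that $\kappa_1^Y=0$, $\kappa_3^Y=3K$, and
\begin{align*}
\kappa_2^Y(i,j)&=\delta_{ij}+2\Tr(K_iK_j),\\
\kappa_4^Y(i,j,k,l)&=4B(i,j,k,l)+4B(j,k,l,i)+2\Tr(K_iK_jK_kK_l).
\end{align*}

It remains to estimate the norms. The matrix $(\Tr(K_iK_j))$ is the Gram matrix of a flattening of $K$, so it has norm $a^2$. The flattening $ij|kl$ of $B$ is a product of two flattenings of $K$. Up to reordering indices, the flattening $jk|li$ is obtained by applying $K$ from the index $i$ to $(j,p)$, with $l$ fixed, and then from $(p,l)$ to $k$, with $j$ fixed. Hence $\|B\|\leq a^2$. Finally, $(K_iK_j)_{pq}=B(p,i,j,q)$, so
\[
\Tr(K_iK_jK_kK_l)=\sum_{p,q}B(p,i,j,q)B(q,k,l,p).
\]
The flattening $ij|kl$ of this cyclic tensor is a product of two matrices of norm at most $\|B\|$. Its norm is therefore at most $a^4$.
\end{proof}

\subsection{A neighbourhood of the semicircular law}

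\begin{thm}\label{moment}
Let $d\geq1$ and let $L$ be a tracial functional with $L(1)=1$. If
\[
|L(p^*p)-\gamma(p^*p)|\leq\frac1{40}\,\gamma(p^*p),\qquad p\in\mathcal P_2,
\]
then $L$ is representable.
\end{thm}

We first prove the corresponding statement for cumulants.

\begin{lem}\label{cumulants}
A tracial functional $L$ with $L(1)=1$ is representable if its cumulants satisfy
\[
\kappa_2\geq\frac{35}{36}I,\qquad\|\kappa_3\|\leq\frac18,\qquad\|\kappa_4\|\leq\frac18.
\]
\end{lem}

\begin{proof}
Apply Proposition \ref{third} to $K=\frac83\kappa_3$, for which $a\leq1/3$. The tuple $W=Y/2$ is centred and satisfies
\[
\kappa_2^W\leq\frac{11}{36}I,\qquad\kappa_3^W=\kappa_3,\qquad\|\kappa_4^W\|\leq\frac1{16}\cdot\frac{74}{81}<\frac1{16}.
\]
The real symmetric matrix $C=\kappa_2-\kappa_2^W$ is at least $\frac23I$. Thus the cyclic tensor
\[
K'=(C^{-1/2})^{\otimes4}(\kappa_4-\kappa_4^W)
\]
has norm at most $\frac94\cdot\frac3{16}<\frac12$. Let $Z$ be the tuple given by Proposition \ref{fourth} for $K'$, chosen free from $W$. Then the first four cumulants of $X=\kappa_1+W+C^{1/2}Z$ are those of $L$.
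\end{proof}

\begin{proof}[Proof of Theorem \ref{moment}]
Let $\epsilon=1/40$. There is a self-adjoint operator $E$ on $\mathcal P_2$ with $\|E\|\leq\epsilon$ such that $L(p^*q)=\langle p,(1+E)q\rangle$. The numbers $\mu_i=L(x_i)$ and $h_{ij}=L(w_{ij})$ are entries in one row of the matrix of $E$ in the basis \eqref{basis}. Hence $|\mu|\leq\epsilon$ and $|h|\leq\epsilon$. Since $\kappa_2=I+h-\mu\otimes\mu$, we have
\begin{equation}\label{covariance}
\|\kappa_2-I\|\leq\epsilon+\epsilon^2<\frac1{36}.
\end{equation}

Next, put
\begin{align*}
z_{ij}&=(x_i-\mu_i)(x_j-\mu_j)-\kappa_2(i,j)\\
&=w_{ij}-\mu_ix_j-\mu_jx_i+(2\mu_i\mu_j-h_{ij}).
\end{align*}
Then $L(z_{ij})=0$, and the moment-cumulant formula for the centred variables gives
\begin{align}
\kappa_3(i,j,k)&=L(x_iz_{jk}),\label{k3}\\
\kappa_4(j,i,k,l)&=L(z_{ij}^*z_{kl})-\kappa_2(i,k)\kappa_2(j,l).\label{k4}
\end{align}
Define $A:\mathbb C^d\otimes\mathbb C^d\to\mathcal P_2$ by $A\xi=\sum_{i,j}\xi_{ij}z_{ij}$. We can write $A=A_0+A_1$, where $A_0\xi=\sum_{i,j}\xi_{ij}w_{ij}$ is an isometry, $A_1$ takes its values in $\mathcal P_1$, and
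\[
\|A_1\|\leq2\epsilon+(2\epsilon^2+\epsilon)\leq\frac1{10}.
\]
The ranges of $A_0$ and $A_1$ are orthogonal, so $A^*A=1+A_1^*A_1$ and $\|A\|^2\leq1.01$.

The tensor $\gamma(x_iz_{jk})=-\mu_j\delta_{ik}-\mu_k\delta_{ij}$ has a flattening $i|jk$ of norm at most $2\epsilon$. By \eqref{k3} and cyclicity,
\[
\|\kappa_3\|\leq2\epsilon+\epsilon\|A\|<\frac18.
\]
By \eqref{k4}, we have $\widehat\kappa_4=A_1^*A_1+A^*EA+(1-\kappa_2\otimes\kappa_2)$. Together with \eqref{covariance}, this yields
\[
\|\kappa_4\|\leq\frac1{100}+\frac{1.01}{40}+\frac2{36}+\frac1{36^2}<\frac18.
\]
Lemma \ref{cumulants} now shows that $L$ is representable.
\end{proof}

\begin{rmk}
Let $L$ be a tracial functional with $L(1)=1$ and $\kappa_2=I$, not necessarily positive on squares. Rescaling the variables in Lemma \ref{cumulants} shows that its free convolution power, with cumulants $t\kappa_n$, is representable for every
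\[
t\geq\max\{1,\;64\|\kappa_3\|^2,\;8\|\kappa_4\|\}.
\]
The number of variables does not enter this bound.
\end{rmk}

\section{A Positivstellensatz for quartic polynomials}

In this section, we dualize Theorem \ref{moment}.

\begin{thm}\label{PSS}
Let $f$ be a trace-positive polynomial of degree at most four, in any number of variables. Then there are sums of squares $g$ and $g'$ such that
\[
f+g\sim g'\qquad\text{and}\qquad\gamma(g)=40\,\gamma(f).
\]
In particular, $\Sq_d\subset\Pos_d\subset41\,\Sq_d-40\,\Sq_d$ for all $d$.
\end{thm}

\begin{proof}
The set $\mathcal B=\conv(\Sq_d\cup-\Sq_d)$ is the unit ball of a norm on $\mathcal V_d$. The dual unit ball consists of the tracial functionals $F$ such that
\[
|F(p^*p)|\leq\gamma(p^*p),\qquad p\in\mathcal P_2.
\]
Fix such an $F$, so that in particular $|F(1)|\leq1$. Put $\delta=1/81$ and
\[
L=\frac{\gamma+\delta F}{1+\delta F(1)}=\gamma+\frac{\delta\,(F-F(1)\gamma)}{1+\delta F(1)}.
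\]
Since $2\delta/(1-\delta)=1/40$, Theorem \ref{moment} shows that $L$ is representable. Hence $L(f)\geq0$, that is, $F(f)\geq-81\gamma(f)$. The same holds for $-F$, so the class of $f$ has norm at most $81\gamma(f)$. This means that $f\sim g'-g$ for sums of squares $g$ and $g'$ with
\[
\gamma(g')+\gamma(g)=81\gamma(f).
\]
As $\gamma(g')-\gamma(g)=\gamma(f)$, we obtain $\gamma(g)=40\gamma(f)$.
\end{proof}

The correction $g$ cannot be omitted. One way to see this uses the knapsack functional of Grigoriev \cite{G01}.

\begin{exmp}
Let $d=5$. For a word of length at most four, let $s$ be the number of variables which occur in it an odd number of times. Define $L$ on this word to be $1$, $-1/4$, or $3/8$ if $s$ is $0$, $2$, or $4$, respectively, and to be $0$ if $s$ is odd.

The Gram matrix of the $x_i$ has eigenvalues $0$ and $5/4$. The covariance matrix of the ten products $x_ix_j$, $i<j$, has entries $15/16$, $-5/16$, and $5/16$ for equal, overlapping, and disjoint pairs, and its eigenvalues are $0$ and $15/8$. Thus $L$ is non-negative on sums of squares. Moreover, $L(p^*p)=0$ when $p$ is $x_i^2-1$, $[x_i,x_j]$, or $x_1+\cdots+x_5$.

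Suppose that $L$ were non-negative on all trace-positive polynomials in $\mathcal P_4$. The representable functionals form a convex set, so by separation $L$ would be the limit of the functionals of a sequence of tuples $X$. With the convention $\sgn0=1$, we have $|x-\sgn x|^4\leq(x^2-1)^2$. By H\"older's inequality, we could therefore replace each $X_i$ by $\sgn X_i$ without changing the limit. A tracial ultraproduct would then contain five commuting self-adjoint unitaries with sum zero, which is impossible. Hence $\Sq_5\neq\Pos_5$.
\end{exmp}

\section{Volumes and random quartic forms}

We recall three facts about a convex body $Q\subset\mathbb R^D$. The first two are due to Rogers and Shephard \cite{RS58}. If $0\in Q$, then
\begin{equation}\label{RS1}
\vol\conv(Q\cup-Q)\leq2^D\vol Q.
\end{equation}
If $\Pi$ is the orthogonal projection along a subspace $N$ of dimension $s$, and $m(Q)$ is the largest volume of a section of $Q$ parallel to $N$, then
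\begin{equation}\label{RS2}
\vol Q\leq m(Q)\vol(\Pi Q)\leq\binom Ds\vol Q.
\end{equation}
The third is Minkowski's observation that $-Q$ is contained in a translate of $DQ$.

\begin{thm}\label{volume}
Let $(\Pos,\Sq)$ be either $(\Pos_d,\Sq_d)$ or $(\Pos_d^h,\Sq_d^h)$, and let $D$ be the common dimension of these two sets. Then, as $d\to\infty$,
\[
1\leq\left(\frac{\vol\Pos}{\vol\Sq}\right)^{1/D}\leq4+O\left(\frac{\log d}{d}\right).
\]
\end{thm}

\begin{proof}
The form $\rho=(d^2+d)^{-1}(x_1^2+\cdots+x_d^2)^2$ belongs to $\Sq$. Put $P=\Pos-\rho$ and $Q=\Sq-\rho$. These sets lie in the $D$-dimensional space $\mathcal U$ of classes of self-adjoint polynomials, or of quartic forms, on which $\gamma$ vanishes. Note that $0\in Q\subset P$.

We begin with a rough comparison. Let $R=41(d+1)$. We claim that
\begin{equation}\label{rough}
P\subset R(Q-Q).
\end{equation}
For polynomials, this follows at once from Theorem \ref{PSS}. For a form $f$, take the homogeneous parts of degree four in the relation $f\sim g'-g$. If $p\in\mathcal P_2$ has quadratic part $q=\sum_{i,j}\xi_{ij}x_ix_j$, then
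\[
\gamma(q^*q)=|\xi|^2+\Big|\sum_i\xi_{ii}\Big|^2\leq(d+1)|\xi|^2\leq(d+1)\gamma(p^*p).
\]
Thus the means of $g$ and $g'$ grow by a factor of at most $d+1$, and \eqref{rough} follows. Consequently, $P$ is a convex body contained in a translate of $R(D+1)Q$.

We next improve the comparison in almost all directions. Let $\mathcal W$ be the real space of cyclic tensors $K$ of order four such that $\sum_pK(i,j,p,p)=0$ for all $i$ and $j$. For $K\in\mathcal W$, let $L_K$ be the tracial functional which equals $K(i,j,k,l)$ on $x_ix_jx_kx_l$ and vanishes on shorter words. Since $L_K(\rho)=0$ and $\gamma(\rho)=1$, the restriction of $L_K$ to $\mathcal U$ determines $K$. Hence the map
\[
\Pi:\mathcal U\to\mathcal W^*,\qquad(\Pi f)(K)=L_K(f),
\]
is onto. Its kernel $N$ has dimension $s=O(d^3)$, while $D=d^4/4+O(d^3)$. We choose a Euclidean structure on $\mathcal U$ and identify $\Pi$ with the orthogonal projection along $N$.

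By Proposition \ref{fourth}, both $\gamma+L_K$ and $\gamma-L_K$ are representable if $\|K\|<1/2$. Therefore
\begin{equation}\label{supportP}
|L_K(f)|\leq2\|K\|,\qquad f\in\Pos,\ K\in\mathcal W.
\end{equation}
On the other hand, let $K\in\mathcal W$ be non-zero, and let $\xi$ be a unit eigenvector of $\widehat K$ with eigenvalue $\pm\|K\|$. The vector $(\delta_{ij})$ lies in the kernel of $\widehat K$, so $\sum_i\xi_{ii}=0$. Thus $q=\sum_{i,j}\xi_{ij}x_ix_j$ satisfies
\begin{equation}\label{supportQ}
q^*q\in\Sq\qquad\text{and}\qquad|L_K(q^*q)|=|\langle\xi,\widehat K\xi\rangle|=\|K\|.
\end{equation}
Comparing support functions, we obtain from \eqref{supportP} and \eqref{supportQ} that
\[
\Pi P\subset2\conv(\Pi Q\cup-\Pi Q).
\]
By \eqref{RS1}, this gives $\vol(\Pi P)\leq4^{D-s}\vol(\Pi Q)$.

Finally, the rough comparison gives $m(P)\leq(R(D+1))^sm(Q)$. Applying \eqref{RS2} to $P$ and to $Q$, we find that
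\[
\frac{\vol P}{\vol Q}\leq4^{D-s}\big(R(D+1)\big)^s\binom Ds\leq4^D\big(RD(D+1)\big)^s.
\]
Since $s/D=O(1/d)$ and $\log(RD(D+1))=O(\log d)$, the theorem follows.
\end{proof}

Our last result concerns optimization. Let $g(i,j,k,l)$, for $1\leq i,j,k,l\leq d$, be independent standard real Gaussian variables, and put
\[
f_g=\sum_{i,j,k,l}g(i,j,k,l)\,x_ix_jx_kx_l.
\]
A standard net argument shows that the maximum of $f_g$ on the unit ball of $\mathbb R^d$ is $O(\sqrt d)$ with high probability. The spectral bound, which is a sum of squares certificate, is of order $d$. For traces, the larger order is the correct one.

\begin{thm}\label{random}
There is an absolute constant $c>0$ such that, with probability tending to one as $d\to\infty$,
\[
cd\leq\sup\Big\{\Re\,\tau(f_g(X)):X\text{ is a tuple with }\sum_iX_i^2\leq1\Big\}\leq3d.
\]
\end{thm}

\begin{proof}
A $d^2\times d^2$ standard Gaussian matrix has norm at most $3d$ with probability at least $1-e^{-d^2/2}$ \cite[Theorem II.13]{DS01}, so we may assume that $\|g\|\leq3d$. The upper bound follows from
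\[
|\tau(f_g(X))|\leq\|g\|\sum_{i,j}\tau(X_iX_j^2X_i)=\|g\|\,\tau\Big(\Big(\sum_iX_i^2\Big)^2\Big).
\]

For the lower bound, let $\tilde g$ be the average of $g$ over the eight rotations and reflections of the indices. It is cyclic, and $\|\tilde g\|\leq3d$. It is also the orthogonal projection of $g$ onto a subspace of dimension at least $d^4/8$, so $|\tilde g|^2\geq d^4/9$ with high probability. Moreover, $\gamma(f_g)$ is a centred Gaussian variable of variance at most $4d^2$, so $|\gamma(f_g)|\leq d^2$ with high probability.

Apply Proposition \ref{fourth} to $K=\tilde g/(12d)$, which has norm at most $1/4$. The resulting tuple satisfies $\sum_iX_i^2\leq8d$ and
\[
\tau(f_g(X))=\gamma(f_g)+\frac{|\tilde g|^2}{12d}\geq\frac{d^3}{108}-d^2.
\]
Replacing $X$ by $X/\sqrt{8d}$ divides this value by $64d^2$, which proves the lower bound.
\end{proof}

\begin{rmk}
Two questions remain open.
\begin{enumerate}[$(1)$]
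\item We do not know whether the functionals in Theorem \ref{moment} are limits of moments of matrices. This is not automatic, since Connes' embedding problem has a negative answer \cite{JNVWY20}. If they are, then the proof of Theorem \ref{PSS} also applies to polynomials which are only known to have non-negative trace on Hermitian matrices.
\item The two-colour construction is specific to tensors of order four. We do not know whether the ratio of the volume radii stays bounded in degree six or higher.
\end{enumerate}
\end{rmk}

\end{document}
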